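\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\models}{\vDash}
\newcommand{\ceq}{\coloneqq}
\newcommand{\fo}{\mathrm{FO}}
\newcommand{\eso}{\Sigma^1_1}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sm}{\operatorname{small}}
\newcommand{\excl}{\mathbin{|}}
\newcommand{\suc}{\mathsf{S}}
\newcommand{\num}[1]{\underline{#1}}
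\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\ta}{\bar a}
\newcommand{\tb}{\bar b}
\newcommand{\tc}{\bar c}
\newcommand{\tp}{\bar p}
\newcommand{\tq}{\bar q}
\newcommand{\tu}{\bar u}
\newcommand{\tv}{\bar v}
\newcommand{\tw}{\bar w}
\newcommand{\tx}{\bar x}
\newcommand{\ty}{\bar y}
\newcommand{\tz}{\bar z}

\begin{document}

\title[Bell Locality and the Union Closed Fragment]{Bell Locality and the Union Closed Fragment of Existential Second-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the union closed fragment of existential second-order logic is captured by first-order logic with a familiar atom, the relational form of Bell locality. A single occurrence of the atom, a quantifier-free formula and an existential prefix always suffice. This supplies the natural atom sought by Galliani and Hella and by Hoelzel and Wilke. We prove that no set of domain independent or upwards closed atoms has this power, and we lower the number of dependency atoms in the myopic normal form of Hoelzel and Wilke from eight to the optimal two. Finally, we show that the characterisation cannot be extended to formulae closed under finite unions, since these have no recursively enumerable syntax. On countably infinite structures they have a $\Pi^0_2$ syntax, and $\Pi^0_2$ cannot be replaced by $\Sigma^0_2$.
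\end{abstract}

\maketitle

\section{Introduction}

A preservation theorem replaces a closure property of formulae, which usually cannot be decided, by a shape that can be recognised. Hoelzel and Wilke \cite{HW21} proved such a theorem for existential second-order logic, $\eso$. A formula $\phi(X)$ is closed under arbitrary unions of the relation $X$ precisely if it is equivalent to a \emph{myopic} formula $\forall\tx(X\tx\to\exists\bar R\,\phi')$, where $\phi'$ is first-order and positive in $X$. This paper determines how simple a syntax for this fragment can be, and whether the infinite unions in its definition are needed.

The motivation comes from team semantics \cite{Hod97,Vaa07}, where formulae are evaluated on sets of assignments and dependencies between variables are atomic formulae. Dependence atoms yield the downwards closed fragment of $\eso$ \cite{KV09}, and inclusion and exclusion atoms together yield all $\eso$-properties that hold for the empty team \cite{Gal12}. Inclusion atoms alone are union closed, but Galliani and Hella \cite{GH13} showed that they only reach positive greatest fixed-point logic. They asked whether some \emph{natural} set of union closed atoms closes the gap. Hoelzel and Wilke constructed an atom with the required expressive power. It takes nineteen tuples of variables, decodes a game from the team subject to nine consistency conditions, and asks for a winning strategy. In their concluding remarks they leave open whether a more natural atom exists.

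We show that such an atom is already present in the literature. Think of two parties, each of whom receives an input and returns an output, and of a team as the table of all possible joint observations. The table is \emph{local} if it is a union of products $f\otimes g$, where the functions $f$ and $g$ determine each party's output from that party's input. By Abramsky \cite[Section 11]{Abr13}, this says precisely that the table is total and has a local hidden-variable model. The complexity of this property has been studied in \cite{AGK13,Sim16}, and hidden-variable models have been described by team formulae in \cite{AG22,APV21}. Our main result, Theorem~\ref{thm:main}, is that first-order logic with the locality atom captures the union closed fragment of $\eso$, on finite and infinite structures alike. In fact every formula of the fragment can be written as
\[
\exists\tu\,\exists\tv\,\exists\tw\,\exists\tz\,\big(\theta\land\loc(\tu,\tx\tv;\tw,\tz)\big)
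\]
with $\theta$ quantifier-free. Neither universal quantifiers nor inclusion atoms are needed.

Unlike the dependencies of database theory, locality refers to the universe, since $f$ and $g$ are total. One would prefer a domain independent atom, but we prove that none exists. Even all domain independent union closed atoms and all upwards closed atoms taken together, definable or not, miss a simple property of finite equivalence relations (Theorem~\ref{thm:obstruction}).

Hoelzel and Wilke also characterise the fragment inside inclusion-exclusion logic, by a normal form with seven inclusion atoms and one exclusion atom \cite[Section 6.1]{HW21}. We obtain one inclusion atom and one exclusion atom, which is optimal (Theorem~\ref{thm:two} and Proposition~\ref{prop:twolower}). In particular their guarded inclusion atoms can be avoided altogether, contrary to an assertion in \cite[Section 6.2]{HW21}.

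Union closure is often stated for two teams only, for instance in the introduction of \cite{GH13}. On finite structures this makes no essential difference. On infinite structures it defines a larger fragment, and one would like a characterisation without the hypothesis on infinite unions. We prove that this is impossible: the $\eso$-formulae closed under finite unions have no recursively enumerable syntax, and not even a $\Sigma^0_2$ one (Theorem~\ref{thm:nosyntax}). Under this reading, the question of Galliani and Hella has a negative answer for every effectively given set of atoms. On countably infinite structures we match the lower bound with a $\Pi^0_2$ syntax (Theorem~\ref{thm:pi2}).

Section~\ref{sec:product} establishes a normal form for $\eso$. It is applied to the locality atom in Section~\ref{sec:atom} and to inclusion-exclusion logic in Section~\ref{sec:myopic}. Section~\ref{sec:finite} treats finite unions and, apart from one corollary, does not use team semantics.

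\section{Preliminaries}

\subsection*{Logic}

Vocabularies are finite. A structure $\fA$ has a non-empty universe $A$, which may be infinite. For a first-order formula $\theta(\tx)$, the set of tuples satisfying it in $\fA$ is $\theta^\fA$. The notation $\phi(X)\in\eso$ indicates that the only free variable of $\phi$ is a relation variable $X$ of arity $r\geq1$. Both relations and functions may be quantified. Every $\eso$-sentence can be brought effectively into Skolem normal form $\exists\bar f\,\forall\tw\,\eta$, where $\bar f$ are function variables and $\eta$ is quantifier-free.\footnote{With at least two elements, a relation is coded by the set on which two functions agree. On one-element structures the sentence is equivalent to a first-order one. The two cases are joined by a disjunction before Skolemising.}

\subsection*{Team Semantics}

A \emph{team} $Z$ over $\fA$ is a set of assignments into $A$ with a common domain. We put $Z(\tx)\ceq\{s(\tx):s\in Z\}$ and $Z[y\mapsto A]\ceq\{s[y\mapsto a]:s\in Z,\ a\in A\}$. A \emph{$y$-supplement} of $Z$ is a team $Z'\subseteq Z[y\mapsto A]$ that contains, for each $s\in Z$, some $s[y\mapsto a]$.

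A $k$-ary \emph{atom} is an isomorphism-closed class $D$ of pairs $(A,R)$ with $R\subseteq A^k$. The team $Z$ satisfies $D(\tx)$ if $(A,Z(\tx))\in D$. Examples are inclusion $\tx\subseteq\ty$, meaning $Z(\tx)\subseteq Z(\ty)$, exclusion $\tx\excl\ty$, meaning $Z(\tx)\cap Z(\ty)=\emptyset$, and dependence $\dep(\tx;\ty)$, meaning that the value of $\tx$ determines that of $\ty$ in $Z$. As usual, each of these names stands for a family of atoms, one for each choice of tuple lengths.

For a set $\cD$ of atoms, $\fo(\cD)$ is built from first-order literals and atoms in $\cD$ by $\land,\lor,\exists,\forall$. We use the standard lax semantics, in the formulation by witnesses from \cite{HW21}. We have $\fA\models_Z\psi$ if there is a \emph{witness} $\lambda$, that is, a labelling of the nodes of the syntax tree of $\psi$ by teams such that $\lambda(\psi)=Z$ and
\begin{itemize}
\item $\lambda(\alpha)=\lambda(\beta)=\lambda(\alpha\land\beta)$ and $\lambda(\alpha)\cup\lambda(\beta)=\lambda(\alpha\lor\beta)$ at conjunctions and disjunctions, respectively;
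\item $\lambda(\alpha)=\lambda(\forall y\,\alpha)[y\mapsto A]$ at universal quantifiers;
\item $\lambda(\alpha)$ is a $y$-supplement of $\lambda(\exists y\,\alpha)$ at existential quantifiers;
\item each literal holds for every assignment in its label, and each atom holds for its label.
\end{itemize}
A team satisfies a first-order formula precisely if all its members do. We say that $\psi(\tx)$ \emph{defines} $\phi(X)$ if
\[
\fA\models_Z\psi\iff(\fA,Z(\tx))\models\phi
\]
for all $\fA$ and all teams $Z$ with domain $\{\tx\}$.

\subsection*{Union Closure}

A formula or atom is \emph{union closed} if, in each structure, the relations or teams satisfying it are closed under arbitrary unions, including the empty union. The set of union closed formulae $\phi(X)\in\eso$ is denoted by $\cU$. A logic \emph{captures} $\cU$ if its formulae $\psi(\tx)$ define exactly the members of $\cU$. For any $\phi(X)\in\eso$, the formula
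\[
\phi^\cup(X)\ceq\forall\tx\big(X\tx\to\exists Y(Y\tx\land Y\subseteq X\land\phi(Y))\big)
\]
says that $X$ is a union of relations satisfying $\phi$ \cite[Section 4]{HW21}. It becomes a $\eso$-formula when $\tx$ is added to the arguments of the quantified symbols. Clearly $\phi\in\cU$ if and only if $\phi\equiv\phi^\cup$. The next lemma is standard.

\begin{lem}\label{lem:basic}
If all atoms in $\cD$ are union closed, then nodewise unions of witnesses are witnesses, so all formulae of $\fo(\cD)$ are union closed. If the atoms in $\cD$ have $\eso$-definitions, then every $\psi(\tx)\in\fo(\cD)$ defines a $\eso$-formula, which can be computed from $\psi$ and these definitions.
\end{lem}

\begin{proof}
Each condition on a witness is preserved by unions. For the second statement, quantify one relation per node and write down the conditions.
\end{proof}

\subsection*{Model Theory}

Section~\ref{sec:finite} uses two classical results. The first is due to Craig and Vaught and strengthens a theorem of Kleene.

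\begin{thm}[\cite{CV58}]\label{thm:cv}
Let $T$ be a recursively enumerable first-order theory in a finite vocabulary that has only infinite models. Then some $\eso$-sentence has exactly the same models as $T$.
\end{thm}

A structure is \emph{recursively saturated} if, for every recursive set $p(x,\ty)$ of first-order formulae and all parameters $\tb$, the set $p(x,\tb)$ is realised whenever it is finitely satisfiable.

\begin{thm}[see \cite{BS76}]\label{thm:bs}
Every first-order theory in a finite vocabulary with an infinite model has a countably infinite recursively saturated model. A countable recursively saturated structure satisfies every $\eso$-sentence that is consistent with its first-order theory.
\end{thm}

\section{A Product Normal Form for Existential Second-Order Logic}\label{sec:product}

For functions $f\colon A^k\to A^\ell$ and $g\colon A^{k'}\to A^{\ell'}$ let
\[
f\otimes g\ceq\{(\ta,f(\ta),\tb,g(\tb)):\ta\in A^k,\ \tb\in A^{k'}\}.
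\]
For $r\leq\ell$, let $\im_r(f)\subseteq A^r$ be the projection of the image of $f$ to the first $r$ coordinates.

In the following normal form, $g$ makes claims about finitely many values of $f$, and $f$ confirms them. This consistency check is familiar from the reduction of Henkin prefixes to two rows \cite{Kry93} and from two-prover protocols \cite{FRS94}. What matters for us is that the free relation does not occur in the matrix at all. It is recovered as the image of $f$.

\begin{lem}\label{lem:product}
For every $\phi(X)\in\eso$ with $X$ of arity $r$ one can compute a quantifier-free formula $\theta(\tu,\ty\tv,\tw,\tz)$, with $|\ty|=r$ and without $X$, such that the following are equivalent for all $\fA$ and all non-empty $Y\subseteq A^r$.
\begin{enumerate}
\item $(\fA,Y)\models\phi$.
\item There are $f\colon A^{|\tu|}\to A^{|\ty\tv|}$ and $g\colon A^{|\tw|}\to A^{|\tz|}$ with $f\otimes g\subseteq\theta^\fA$ and $\im_r(f)=Y$.
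\end{enumerate}
\end{lem}

\begin{proof}
The non-empty subsets of $A^r$ are exactly the images of maps $A^r\to A^r$. Take new $r$-ary function symbols $\bar h=h_1,\dots,h_r$ and replace each atom $X\bar t$ of $\phi$ by $\exists\tx\,(\bar h(\tx)=\bar t)$, with $\tx$ fresh. Bring the result into Skolem normal form $\exists\bar f\,\forall\tw\,\eta$, where we may assume that $\tw$ is non-empty.

Let $k$ be the largest arity among $\bar h,\bar f$, and regard these symbols, in this order, as the components $F_1,\dots,F_\ell$ of a single function $F\colon A^k\to A^\ell$. If a symbol has arity $j<k$, we fill its missing arguments with $w_1$ and require that its component depends on the first $j$ arguments only. This requirement is a universal sentence and can be absorbed into $\forall\tw\,\eta$. Thus, for non-empty $Y$,
\begin{equation}\label{eq:skolem}
(\fA,Y)\models\phi\iff\im_r(F)=Y\text{ for some }F\text{ with }(\fA,F)\models\forall\tw\,\eta.
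\end{equation}

Let $\bar t_1,\dots,\bar t_m$ be the distinct tuples of terms to which some $F_i$ is applied in $\eta$, at any depth. After adding a trivial conjunct we may assume $m\geq1$. Introduce variables $\tz\ceq\tp_1\tq_1\dots\tp_m\tq_m$ with $|\tp_j|=k$ and $|\tq_j|=\ell$. For a term or formula $\gamma$, let $\gamma^\circ$ arise by replacing each outermost term $F_i(\bar t_j)$ by the $i$-th variable of $\tq_j$. With $|\tu|=k$ and $|\ty\tv|=\ell$ put
\[
\theta\ceq\eta^\circ\land\bigwedge_{j\leq m}\tp_j=\bar t_j^{\,\circ}\land\bigwedge_{j\leq m}(\tu=\tp_j\to\ty\tv=\tq_j).
\]

Fix $f$. The variables $\tu,\ty,\tv$ occur only in the last conjunction, and $\tu$ ranges over all of $A^k$ in $f\otimes g$. Hence $f\otimes g\subseteq\theta^\fA$ holds if and only if, for every $\tb$, the assignment $\tw\mapsto\tb$, $\tz\mapsto g(\tb)$ satisfies $\eta^\circ$ and the equations
\[
\tp_j=\bar t_j^{\,\circ},\qquad\tq_j=f(\tp_j)\qquad(j\leq m).
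\]
By induction on the nesting depth of $\bar t_j$, these equations have exactly one solution for each $\tb$. In it, $\tp_j$ is the value of $\bar t_j$ at $\tb$ when $F$ is interpreted by $f$, and $\eta^\circ$ has the same truth value as $\eta$. So a suitable $g$ exists if and only if $(\fA,f)\models\forall\tw\,\eta$. The lemma now follows from \eqref{eq:skolem}.
\end{proof}

\section{The Locality Atom Captures the Union Closed Fragment}\label{sec:atom}

\begin{defi}\label{def:loc}
A team $Z$ over $\fA$ satisfies the \emph{locality atom} $\loc(\tu,\tv;\tw,\tz)$ if the relation $Z(\tu\tv\tw\tz)$ is a union of sets $f\otimes g$ with $f\colon A^{|\tu|}\to A^{|\tv|}$ and $g\colon A^{|\tw|}\to A^{|\tz|}$.
\end{defi}

Here $\tu,\tw$ are the inputs and $\tv,\tz$ the outputs of the two parties. The hidden variable is the index of the product. We begin with the easy half of the characterisation.

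\begin{prop}\label{prop:sound}
Every formula $\psi(\tx)\in\fo(\loc)$ defines a member of $\cU$.
\end{prop}

\begin{proof}
Being a product $f\otimes g$ is a $\eso$-property $\pi$ of a relation, and locality is $\pi^\cup$. So the atom is union closed and $\eso$-definable, and Lemma~\ref{lem:basic} applies.
\end{proof}

\begin{thm}\label{thm:main}
For every $\phi(X)\in\eso$ one can compute a quantifier-free first-order formula $\theta$ such that
\[
\zeta(\tx)\ceq\exists\tu\,\exists\tv\,\exists\tw\,\exists\tz\,\big(\theta(\tu,\tx\tv,\tw,\tz)\land\loc(\tu,\tx\tv;\tw,\tz)\big)
\]
defines $\phi^\cup$. Consequently, $\phi$ is union closed if and only if it is defined by a formula of this shape, and $\fo(\loc)$ captures $\cU$.
\end{thm}

\begin{proof}
Take $\theta$ from Lemma~\ref{lem:product}, with $\ty$ renamed to $\tx$, and let $Z$ be a team with domain $\{\tx\}$. The teams obtained from $Z$ by supplementing $\tu,\tv,\tw,\tz$ are exactly the teams $Z'$ with domain $\{\tu,\tx,\tv,\tw,\tz\}$ and $Z'(\tx)=Z(\tx)$. Such a team satisfies both conjuncts if and only if $Z'(\tu\tx\tv\tw\tz)$ is a union of products contained in $\theta^\fA$. The projection of $f\otimes g$ to the coordinates of $\tx$ is $\im_r(f)$. Therefore
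\[
\fA\models_Z\zeta\iff Z(\tx)=\bigcup_{i\in I}\im_r(f_i)\text{ for some family }(f_i,g_i)_{i\in I}\text{ with }f_i\otimes g_i\subseteq\theta^\fA.
\]
By Lemma~\ref{lem:product}, the sets $\im_r(f_i)$ available on the right are precisely the non-empty relations satisfying $\phi$. Empty relations contribute nothing to a union, so $\zeta$ defines $\phi^\cup$. The remaining statements follow with Proposition~\ref{prop:sound}.
\end{proof}

Sentences are covered as well. Regard a $\eso$-sentence as a formula $\phi(X)$ in which the unary symbol $X$ does not occur. It is then equivalent to $\exists x\,\zeta(x)$, evaluated on the team $\{\emptyset\}$.

\subsection{Optimality of the Locality Atom}

Two limits on any set of atoms capturing $\cU$ are known. The atoms cannot all be first-order definable, since such union closed atoms are expressible in inclusion logic \cite{GH13}. Their arities cannot be bounded either, by the hierarchy theorem of Hella, Luosto and V\"a\"an\"anen \cite[Corollary 5.8]{HLV23}. We add a third limit.

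\begin{defi}
An atom $D$ is \emph{domain independent} if $(A,R)\in D\iff(B,R)\in D$ whenever $R$ is a relation over both $A$ and $B$ (cf.~\cite{KKV16}). It is \emph{upwards closed} if $(A,R)\in D$ and $\emptyset\neq R\subseteq R'$ imply $(A,R')\in D$ for all relations $R'$ over $A$ of the same arity.
\end{defi}

Inclusion atoms are domain independent. The atom $\mathcal R$, which Galliani and Hella \cite{GH13} use to separate inclusion logic from $\cU$, is upwards closed. It says that the team \emph{contains} a product $f\otimes g$. The next theorem shows that asking for a \emph{union} of products is an essential change.

Over the vocabulary $\{E\}$, let $\epsilon(X)$ say that $X$ is empty, or that $E$ is an equivalence relation and $X$ is a union of $E$-classes each of which can be partitioned into pairs. The pairing can be given by one quantified function, so $\epsilon\in\cU$. For $n\geq1$ let $\fA_n$ be the equivalence relation with two classes, of sizes $2n$ and $2n+1$. Let $C_n$ be the team with domain $\{x\}$ whose values form the class of size $2n$. This is the only non-empty team whose values satisfy $\epsilon$ in $\fA_n$.

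\begin{thm}\label{thm:obstruction}
Let $\cD$ be any set of union closed atoms, each of which is domain independent or upwards closed. Then no formula of $\fo(\cD)$ defines $\epsilon$, even on finite structures. In particular, $\fo(\cD)$ does not capture $\cU$.
\end{thm}

\begin{proof}
Suppose that $\psi(x)$ defines $\epsilon$ on all $\fA_n$. We first remove the upwards closed atoms, in a variant of Galliani's flattening \cite{Gal15}. For each $n$ fix a witness $\lambda_n$ for $\fA_n\models_{C_n}\psi$. Obtain $\psi_n$ from $\psi$ by replacing every occurrence of an atom that is not domain independent: by $x\neq x$ if its label under $\lambda_n$ is empty, and by $x=x$ otherwise.

\begin{clm}\label{clm:largest}
$C_n$ is the largest team with domain $\{x\}$ that satisfies $\psi_n$ in $\fA_n$.
\end{clm}

\begin{proof}
The labelling $\lambda_n$ is also a witness for $\fA_n\models_{C_n}\psi_n$. Let $\lambda$ be a witness for $\fA_n\models_Z\psi_n$. By Lemma~\ref{lem:basic}, the nodewise union of $\lambda$ and $\lambda_n$ is a witness for $\psi_n$. It is even a witness for $\psi$. Indeed, where an atom was replaced by $x\neq x$, both labels are empty. Where it was replaced by $x=x$, the union contains a non-empty team satisfying this upwards closed atom. So $\fA_n\models_{Z\cup C_n}\psi$, which gives $Z\subseteq C_n$.
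\end{proof}

Let $k$ be the number of variables in $\psi$, including $x$. There are only finitely many possibilities for $\psi_n$, so we find $m<n$ with $2m\geq k$ and $\psi_m=\psi_n$. Call this formula $\chi$. For a team $Z$ over $\fA_m$ let
\[
Z^+\ceq\{e\circ s: s\in Z,\ e\text{ is an embedding of }\fA_m\text{ into }\fA_n\}.
\]

\begin{clm}\label{clm:lift}
If $\fA_m\models_{C_m}\chi$, then $\fA_n\models_{C_m^+}\chi$.
\end{clm}

\begin{proof}
Apply $Z\mapsto Z^+$ to all labels of a witness. Embeddings preserve literals. If $Z$ satisfies an atom of $\chi$, then each $\{e\circ s:s\in Z\}$ satisfies it in $\fA_n$ by domain independence, and hence so does their union $Z^+$. The operation commutes with unions and turns $y$-supplements of $Z$ into $y$-supplements of $Z^+$. It remains to check that
\[
Z[y\mapsto A_m]^+=Z^+[y\mapsto A_n].
\]
The inclusion from left to right is clear. For the converse take $s\in Z$, an embedding $e$ and $b\in A_n$. If $b=e(a)$, then $(e\circ s)[y\mapsto b]=e\circ(s[y\mapsto a])$. Otherwise let $K$ be the class of $\fA_m$ that $e$ maps into the class of $b$. Since $|K|\geq k$, some $a\in K$ is not the value under $s$ of any variable other than $y$. Changing $e$ at $a$ to take the value $b$ gives an embedding $e'$ with $(e\circ s)[y\mapsto b]=e'\circ(s[y\mapsto a])$.
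\end{proof}

As $2m+1\leq2n$, either class of $\fA_m$ fits into either class of $\fA_n$. So $C_m^+(x)$ is all of $A_n$. By the two claims $C_m^+\subseteq C_n$, a contradiction.
\end{proof}

\begin{rem}
On finite linearly ordered structures a domain independent atom does suffice. In Definition~\ref{def:loc}, let $f$ and $g$ be partial functions, let every output begin with a further tuple as long as the input, and require that this tuple again lies in the domain of the respective function. The resulting atom is domain independent, union closed and $\eso$-definable. A first-order conjunct can say that the further tuples are the cyclic lexicographic successors of the inputs. This forces both functions of a non-empty product to be total, so the new atom expresses $\loc$.
\end{rem}

\section{Myopic Formulae with Two Atoms}\label{sec:myopic}

We recall the fragment of inclusion-exclusion logic $\fo(\subseteq,\excl)$ introduced by Hoelzel and Wilke.

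\begin{defi}[{\cite[Section 6]{HW21}}]
A formula $\psi(\tx)\in\fo(\subseteq,\excl)$ is \emph{$\tx$-myopic} if it does not quantify any of $\tx$ and each of its dependency atoms is either \emph{guarded}, that is, of the form $\tx\ty\subseteq\tx\tz$ or $\tx\ty\excl\tx\tz$, or has the form $\ty\subseteq\tx$ and lies outside all disjunctions.
\end{defi}

They prove that these formulae define exactly $\cU$, and that six guarded inclusion atoms, one atom $\ty\subseteq\tx$ and one guarded exclusion atom are enough. The first six can be dropped.

\begin{thm}\label{thm:two}
For every $\phi(X)\in\eso$, the formula $\phi^\cup$ is defined by an $\tx$-myopic formula whose only dependency atoms are one inclusion atom $\ty\subseteq\tx$ and one guarded exclusion atom.
\end{thm}

\begin{proof}
Take $\theta$ from Lemma~\ref{lem:product} and a fresh tuple $\tp$ with $|\tp|=|\tu|$. Let
\begin{align*}
\mu(\tx)\ceq\forall\tw\,\exists\tz\,\exists\tp\,\forall\tu\,\exists\ty\,\exists\tv\,\big(&\theta(\tu,\ty\tv,\tw,\tz)\land(\tu=\tp\to\ty=\tx)\\
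&\land\ty\subseteq\tx\land\dep(\tx\tu;\ty\tv)\big).
\end{align*}
We show that $\mu$ defines $\phi^\cup$.

Suppose that $Z(\tx)$ is a union of relations satisfying $\phi$. For each $\ta\in Z(\tx)$, Lemma~\ref{lem:product} provides $f_{\ta},g_{\ta}$ with $f_{\ta}\otimes g_{\ta}\subseteq\theta^\fA$ and $\ta\in\im_r(f_{\ta})\subseteq Z(\tx)$. Pick $\tc_{\ta}$ such that $f_{\ta}(\tc_{\ta})$ begins with $\ta$. On assignments with $\tx=\ta$ choose $\tz=g_{\ta}(\tw)$, $\tp=\tc_{\ta}$ and $\ty\tv=f_{\ta}(\tu)$. Then all four conjuncts hold.

Conversely, let $Z'$ be the label of the matrix in a witness for $\fA\models_Z\mu$, and fix $\ta\in Z(\tx)$. Every value of $\tu$ occurs in $Z'$ together with $\ta$. By the dependence atom there is thus a total function $f$ such that $\ty\tv=f(\tu)$ on all assignments of $Z'$ with $\tx=\ta$. For each value $\tb$ of $\tw$, pick values $g(\tb)$ of $\tz$ and $\tc_{\tb}$ of $\tp$ that occur together with $\ta$ and $\tb$. Since $\tu$ is quantified afterwards, these values occur in $Z'$ with every value of $\tu$. The first conjunct now gives $f\otimes g\subseteq\theta^\fA$, so $\im_r(f)$ satisfies $\phi$. The second conjunct, at $\tu=\tc_{\tb}$ for any $\tb$, gives $\ta\in\im_r(f)$. The third gives $\im_r(f)\subseteq Z(\tx)$. As $\ta$ was arbitrary, $Z(\tx)$ satisfies $\phi^\cup$.

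Finally, following Galliani \cite{Gal12}, replace the dependence atom by
\[
\forall\bar t\,\big(\bar t=\ty\tv\ \lor\ \tx\tu\bar t\excl\tx\tu\ty\tv\big)
\]
with $\bar t$ fresh. This is equivalent to it. If the dependence holds, the assignments with $\bar t\neq\ty\tv$ satisfy the exclusion atom. If it fails for $s$ and $s'$, then $s[\bar t\mapsto s'(\ty\tv)]$ and $s'[\bar t\mapsto s(\ty\tv)]$ both belong to the label of the exclusion atom and violate it. The resulting formula is $\tx$-myopic and has the required atoms.
\end{proof}

\subsection{Optimality of the Normal Form}

One atom is not enough, even if the myopic restrictions are given up.

\begin{prop}\label{prop:twolower}
Every formula of $\fo(\subseteq,\excl)$ that defines $\epsilon$ contains both an inclusion atom and an exclusion atom.
\end{prop}

\begin{proof}
An exclusion atom is needed by Theorem~\ref{thm:obstruction}. Without inclusion atoms the formula is preserved under passing to subteams \cite{Gal12}, but no one-element subteam of $C_n$ satisfies it.
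\end{proof}

\begin{exa}
It is asserted in \cite[Section 6.2]{HW21} that closure under the edges of a graph cannot be defined by an $x$-myopic formula without guarded inclusion atoms. However,
\[
\forall y\,\exists z\,\big((\neg Exy\lor z=y)\land z\subseteq x\big)
\]
is such a formula. It forces $z=y$ along edges and allows the choice $z=x$ elsewhere. The argument in \cite{HW21} assumes that a defining formula may be taken to begin with $\exists z\,(z\subseteq x\land\dots)$, which overlooks existential quantifiers in the scope of universal ones. The characterisation theorems of \cite{HW21} do not depend on this assertion.
\end{exa}

\section{Closure under Finite Unions}\label{sec:finite}

A formula $\phi(X)$ is \emph{finitely union closed} on a structure if it holds there for $\emptyset$ and for the union of any two relations satisfying it. On infinite structures this is weaker than union closure. The bounded subsets of $(\bN,<)$ are an example.

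\begin{defi}
Fix a vocabulary, the arity of $X$ and a class $\mathcal K$ of structures. A \emph{syntax for finite unions} over $\mathcal K$ is a set $\cS$ of $\eso$-formulae that are finitely union closed on $\mathcal K$, such that every $\eso$-formula finitely union closed on $\mathcal K$ is equivalent on $\mathcal K$ to a member of $\cS$.
\end{defi}

For arbitrary unions, the myopic formulae form a decidable set with the corresponding properties. For finite unions we diagonalise against every candidate.

Let $\tau_0$ consist of constants $0,d$, a unary function $\suc$, a unary relation $P$ and a ternary relation $M$, and let $X$ be unary. The numeral $\num k$ is the term $\suc^k0$. We read $M(\num k,b,\cdot)$ as the $b$-th set of level $k$, and put
\begin{align*}
\sm_k(X)&\ceq\exists b\,\forall x\,(Xx\to M(\num k,b,x)),\\
\beta&\ceq\neg\sm_0(P)\land\forall y\,\forall b\,\forall c\,\exists a\,\forall x\,\big(M(\suc y,b,x)\lor M(\suc y,c,x)\to M(y,a,x)\big).
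\end{align*}
In models of $\beta$ we have
\begin{equation}\label{eq:small}
\sm_{k+1}(X)\land\sm_{k+1}(Y)\to\sm_k(X\cup Y).
\end{equation}
Hence the sets that are small at every level are closed under binary unions, and $P$ is not among them.

For $n\in\bN$ define a $\tau_0$-structure $\fB_n$ with universe $\bN$. Interpret $0$ by $0$, $d$ by $n$, and $P$ by $P_n\ceq\{0,\dots,2^n\}$. Let $\suc j=j+1$ for $j<2^n$ and $\suc j=j$ otherwise. For $b<2^{|P_n|}$, let $N_b\subseteq P_n$ be the set coded by the binary expansion of $b$. Let $M(k,b,x)$ hold if and only if $k\leq n$, $b<2^{|P_n|}$, $|N_b|\leq2^{n-k}$ and $x\in N_b$.

\begin{lem}\label{lem:Bn}
We have $\fB_n\models\beta$, and $\fB_n\models\sm_k(\{i\})$ for all $i\in P_n$ and $k\leq n$. Moreover, the set of triples $(\psi,n,i)$ with $\psi\in\eso$, $i\in P_n$ and $(\fB_n,\{i\})\nvDash\psi$ is recursively enumerable.
\end{lem}

\begin{proof}
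Sets of level $0$ have fewer elements than $P_n$. For $y<n$, the union of two sets of level $y+1$ has at most $2^{n-y}$ elements, so it is a set of level $y$. For $y\geq n$ we have $\suc y>n$, and all sets of level $\suc y$ are empty. This proves $\beta$. Singletons in $P_n$ are sets of every level $k\leq n$.

Outside the finite substructure $\{0,\dots,2^{|P_n|}-1\}$, all elements of $(\fB_n,\{i\})$ are fixed by $\suc$ and occur in no relation. We can therefore compute a first-order sentence $\delta_{n,i}$ whose countably infinite models are exactly the copies of $(\fB_n,\{i\})$. By the L\"owenheim--Skolem theorem, $(\fB_n,\{i\})\nvDash\psi$ if and only if $\delta_{n,i}\land\psi$ has no infinite model. The $\eso$-sentences without infinite models are recursively enumerable, by the completeness theorem applied to their first-order part together with the axioms of infinity.
\end{proof}

\begin{thm}\label{thm:nosyntax}
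Let $\cS$ be a $\Sigma^0_2$ set of $\eso$-formulae $\psi(X)$ over $\tau_0$ that are finitely union closed on all countably infinite structures. Then there is a formula $\phi(X)\in\eso$ that is finitely union closed on all structures and differs from each member of $\cS$ on some countably infinite structure.

In particular, over $\tau_0$ there is no $\Sigma^0_2$ syntax for finite unions, and so no recursively enumerable one, either over all structures or over the countably infinite ones.
\end{thm}

\begin{proof}
Write $\psi\in\cS\iff\exists a\,\forall t\,Q(\psi,a,t)$ with $Q$ decidable. Call a $\eso$-formula $\psi$ \emph{proper} if $\exists x\,Px\land\psi(P)$ has no infinite model. The proper formulae form a non-empty recursively enumerable set. Let $(\psi_n,a_n)_{n\in\bN}$ be a computable list of all pairs of a proper formula and a natural number.

\begin{clm}\label{clm:in}
There is a computable sequence of elements $i_n\in P_n$ such that $(\fB_n,\{i_n\})\nvDash\psi_n$ whenever $\forall t\,Q(\psi_n,a_n,t)$ holds.
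\end{clm}

\begin{proof}
Search in parallel for a $t$ with $\neg Q(\psi_n,a_n,t)$ and, using Lemma~\ref{lem:Bn}, for an $i\in P_n$ with $(\fB_n,\{i\})\nvDash\psi_n$. Put $i_n\ceq0$ if the first search succeeds first, and $i_n\ceq i$ otherwise. One of the searches succeeds. If there is no such $t$, then $\psi_n\in\cS$, so $\psi_n$ is finitely union closed on $\fB_n$. Being proper, it fails for the finite non-empty set $P_n$. Hence it fails for some singleton in $P_n$.
\end{proof}

Let $\gamma_n\ceq\bigwedge_{j<n}d\neq\num j$, so that $\gamma_0$ is true. Let $T$ consist of $\beta$, the axioms of infinity and, for all $n\in\bN$, the sentences
\begin{align}
&\gamma_n\to\sm_n(X),\label{eq:T1}\\
&\gamma_n\land d=\num n\to\forall x\,(Xx\to x=\num{i_n}).\label{eq:T2}
\end{align}
This theory is recursively enumerable, so by Theorem~\ref{thm:cv} it is equivalent to some $\Phi(X)\in\eso$. Put $\phi\ceq(X=\emptyset)\lor\Phi$.

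\begin{clm}
The formula $\phi$ is finitely union closed on every structure $\fA$.
\end{clm}

\begin{proof}
We may assume that $\fA$ is infinite and satisfies $\beta$, since otherwise only $\emptyset$ satisfies $\phi$. If $d$ is the value of a numeral, let $n$ be least with $d=\num n$. By \eqref{eq:T2}, at most one non-empty set satisfies $\phi$, and we are done. If $d$ is not the value of a numeral, then all $\gamma_n$ hold and \eqref{eq:T2} is vacuous. A non-empty set then satisfies $\phi$ if and only if it satisfies every $\sm_n$. By \eqref{eq:small} this condition is preserved by binary unions.
\end{proof}

In $\fB_n$, the sentence $\gamma_k$ holds exactly for $k\leq n$, the premise of \eqref{eq:T2} holds exactly for the index $n$, and $\num{i_n}$ denotes $i_n$. With Lemma~\ref{lem:Bn} we obtain
\begin{equation}\label{eq:diag}
(\fB_n,\{i_n\})\models\phi\quad\text{for all }n.
\end{equation}
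Furthermore $\phi$ is proper, because $T$ implies $\sm_0(X)$ and $\neg\sm_0(P)$.

Now suppose that $\psi\in\cS$ agrees with $\phi$ on all countably infinite structures. Then $\psi$ is proper too, by the L\"owenheim--Skolem theorem. Choose $a$ with $\forall t\,Q(\psi,a,t)$ and $n$ with $(\psi_n,a_n)=(\psi,a)$. Claim~\ref{clm:in} gives $(\fB_n,\{i_n\})\nvDash\psi$, contradicting \eqref{eq:diag}.
\end{proof}

\begin{cor}
If $\cD$ is given by a recursively enumerable set of $\eso$-definitions, then $\fo(\cD)$ does not define exactly the finitely union closed $\eso$-formulae.
\end{cor}

\begin{proof}
Otherwise the translations of the $\tau_0$-formulae $\psi(x)\in\fo(\cD)$ from Lemma~\ref{lem:basic} would form a recursively enumerable syntax for finite unions.
\end{proof}

\subsection{Optimality on Countable Structures}

The obstacle to defining the closure of a formula under finite unions is that $\eso$ cannot say that an index set is finite. On countable structures we can arrange that infinite index sets do no harm, by letting them force recursive saturation.

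\begin{thm}\label{thm:pi2}
For every vocabulary $\tau$ and every arity of $X$ there is a $\Pi^0_2$ syntax for finite unions over the countably infinite $\tau$-structures.
\end{thm}

\begin{proof}
Let $(\phi_n)_{n\in\bN}$ be a computable list of the $\eso$-formulae of the form $(X=\emptyset)\lor\psi(X)$. Let $T_n(X)$ be the set of first-order sentences over $\tau\cup\{X\}$ that hold in all infinite models of $\phi_n$. These sets are uniformly recursively enumerable. By compactness, the first-order theory of any model of $T_n$ is consistent with $\phi_n$. So Theorem~\ref{thm:bs} yields:
\begin{equation}\label{eq:resp}
\text{every countable recursively saturated model of }T_n\text{ satisfies }\phi_n.
\end{equation}
Call $n$ \emph{good} if $T_n(X)\cup T_n(Y)$ implies every sentence of $T_n(X\cup Y)$. By the completeness theorem this is a $\Pi^0_2$ condition.

\begin{clm}\label{clm:good}
If $\phi_n$ is finitely union closed on countably infinite structures, then $n$ is good.
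\end{clm}

\begin{proof}
Otherwise there are $\alpha\in T_n$ and a countably infinite recursively saturated model $(\fA,X,Y)$ of $T_n(X)\cup T_n(Y)\cup\{\neg\alpha(X\cup Y)\}$. Its reducts $(\fA,X)$ and $(\fA,Y)$ satisfy $\phi_n$ by \eqref{eq:resp}. Hence $X\cup Y$ satisfies $\phi_n$, and therefore $\alpha$, a contradiction.
\end{proof}

Take fresh symbols: constants $0,d$, unary functions $\suc,w$, a binary function $\pi$ and a unary relation $I$. Let $(p_e(x,\ty_e))_{e\in\bN}$ be an effective list of all recursively enumerable sets of first-order formulae over $\tau\cup\{X\}$ with a specified finite tuple $x\ty_e$ of free variables. Let $p_e^k$ be the conjunction of the formulae enumerated into $p_e$ within $k$ steps. For $\ty_e=y_1\dots y_m$ let $t_e(\ty_e)\ceq\pi(\num e,\pi(y_1,\dots\pi(y_m,0)\dots))$. Consider the theory consisting of the axioms of infinity and, for all $n,e,k\in\bN$ and $\alpha\in T_n$, the sentences
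\begin{align}
&d=\num n\to\alpha,\label{eq:S1}\\
&\exists^{\geq k}x\,Ix\to\forall\ty_e\,\big(\exists x\,p_e^k(x,\ty_e)\to p_e^k(w(t_e(\ty_e)),\ty_e)\big).\label{eq:S2}
\end{align}
By Theorem~\ref{thm:cv} it is equivalent to a single $\eso$-sentence $\Psi$. Define $\phi_n^\star(X)$ by existentially quantifying the fresh symbols in
\[
\Psi\ \land\ d=\num n\ \land\ \text{``$X=\textstyle\bigcup_{i\in I}Y_i$ for some relations $Y_i$ satisfying $\phi_n$''}.
\]
The last conjunct is expressed in $\eso$ by adding $i$ as an argument to the free and the quantified symbols of $\phi_n$.

\begin{clm}\label{clm:star}
If $n$ is good and $\fA$ is countably infinite, then $(\fA,X)\models\phi_n^\star$ if and only if $X$ is a finite union of relations satisfying $\phi_n$.
\end{clm}

\begin{proof}
Suppose that $X$ is such a union, indexed by a finite set $I\subseteq A$. Since $n$ is good and $\emptyset$ satisfies $\phi_n$, induction on $|I|$ gives $(\fA,X)\models T_n$. Interpret $0$ and $\suc$ so that the numerals are distinct, $d$ as $\num n$, and $\pi$ as an injection $A^2\to A$. Then \eqref{eq:S1} holds, and distinct pairs $(e,\tb)$ have distinct codes $t_e(\tb)$. Let $w(t_e(\tb))$ satisfy $p_e^k(x,\tb)$ for the largest $k\leq|I|$ for which this formula is satisfiable in $(\fA,X)$. Such a $k$ exists because $p_e^0$ is the empty conjunction. The formulae $p_e^k$ become stronger as $k$ grows, so \eqref{eq:S2} holds. Thus $(\fA,X)\models\phi_n^\star$.

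Conversely, take interpretations of the fresh symbols that witness $\phi_n^\star$. If $I$ is finite, there is nothing to prove. If $I$ is infinite, then by \eqref{eq:S2} every finitely satisfiable set $p_e(x,\tb)$ is realised by $w(t_e(\tb))$. So $(\fA,X)$ is recursively saturated. It is a model of $T_n$ by \eqref{eq:S1}, and hence $X$ itself satisfies $\phi_n$ by \eqref{eq:resp}.
\end{proof}

Put $\cS\ceq\{\phi_n^\star:n\text{ is good}\}$. This set is $\Pi^0_2$, since $\phi_n^\star$ is computable from $n$ and $n$ can be read off from it. On countably infinite structures its members are finitely union closed by Claim~\ref{clm:star}. Any $\eso$-formula that is finitely union closed on these structures is equivalent there to some $\phi_n$. This $n$ is good by Claim~\ref{clm:good}, and $\phi_n$ is equivalent there to $\phi_n^\star$ by Claim~\ref{clm:star}.
\end{proof}

\section{Concluding Remarks}

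For arbitrary unions, one locality atom under an existential prefix expresses every union closed $\eso$-property, and so do one inclusion and one exclusion atom in a myopic formula. Whether an atom is natural is partly a matter of taste. Locality, however, was studied for independent reasons, and its apparent drawbacks are unavoidable: no set of atoms capturing the fragment is first-order definable, of bounded arity, or domain independent.

For finite unions there is no effective characterisation. On countably infinite structures, Theorems~\ref{thm:nosyntax} and~\ref{thm:pi2} locate the least complexity of a syntax at exactly $\Pi^0_2$. Over all structures we have proved only the lower bound. The upper bound uses countability through Theorem~\ref{thm:bs}, and we do not know whether an arithmetical syntax exists in general.

\end{document}
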